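# Correlators of Ginibre characteristic polynomials with arbitrary complex exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serebryakov and Simm evaluated averages of products of characteristic polynomials of complex and real Ginibre matrices. Their formulas need integer multiplicities. For separated bulk points (real points, when the matrix is real) we give a closed formula for all complex exponents at which the average converges absolutely. The relative error is exponentially small, and the formula also holds for the elliptic ensembles. This proves a conjecture of Kivimae, completes a conjecture of Serebryakov and Simm, and establishes for Gaussian potentials the range of exponents predicted by Bourgade, Dubach, Hartung and Keles.

## 1. Introduction

Let 𝔽 = ℝ if β = 1 and 𝔽 = ℂ if β = 2, and put ν = 2/β. For τ ∈ (−1,1), let $X\in\mathbb F^{N\times N}$ have density proportional to
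$$\exp\Big(-\tfrac\beta2\big(\operatorname{Tr}XX^*-\tau\operatorname{Re}\operatorname{Tr}X^2\big)\Big).$$
The case τ = 0 is the Ginibre ensemble. Write $P(z)=\det(z-X)$ and $Q(z)=|z|^2-\tau\operatorname{Re}z^2$. The eigenvalues have spacing of order one and fill the ellipse
$$S_N=\Big\{z:\tfrac{1-\tau}{1+\tau}(\operatorname{Re}z)^2+\tfrac{1+\tau}{1-\tau}(\operatorname{Im}z)^2\le N\Big\}.$$
We study $\mathbb E\prod_{j=1}^m|P(x_j)|^{\beta a_j}$ at distinct points $x_j\in\mathbb F$. It converges absolutely exactly when all $\operatorname{Re}a_j>-1$.

### Previous results

* **Integer exponents.** For τ = 0, [SS, Theorems 1.1 and 1.4] give exact determinantal and Pfaffian formulas, which apply when every $\beta a_j$ is a nonnegative even integer. See also [AV, AKP]. Kivimae [K] obtained the asymptotics of all integer moments for β = 1 and τ ∈ [0,1).
* **One point, β = 2, τ = 0.** Webb and Wong [WW] treated $\operatorname{Re}a>-1$. See [B] for a refined expansion.
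* **Several points.** The best results are those of Bourgade, Dubach, Hartung and Keles [BDHK, Theorem 1.1] for random normal matrices, and of Cipolloni and Landon [CL, Theorem 1.4] for real and complex i.i.d. matrices. Both require exponents that are nonnegative or close to the nonnegative axis. Both require separation at least $N^\epsilon$ in our units, and give relative error $N^{-c}$ for a small $c$.

Three statements were left open.

1. [SS, Conjecture 4.9] gives the one-point asymptotics for β = 1, τ = 0 and all $a>-1$. The theorem of [CL] covers $a\ge0$.
2. [K, Conjecture 1.2] extends this conjecture to all τ ∈ (−1,1).
3. [BDHK, Remark 1.3] predicts that the multi-point asymptotics for β = 2 hold for all $\operatorname{Re}a_j>-1$.

### New results

Let $G$ be the Barnes function, and define
$$\mathcal G(s)=G(1+s)\quad(\beta=2),\qquad \mathcal G(s)=\frac{2^{s^2/4}\,G(1+\frac s2)\,G(\frac{1+s}2)}{(4\pi)^{s/4}\,G(\frac12)}\quad(\beta=1),$$
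$$\mathcal Z(s)=\mathcal G(s)\,(1-\tau^2)^{-\beta s^2/4}\Big(\frac{1+\tau}{1-\tau}\Big)^{(2-\beta)s/4}.$$
Then $\mathcal G(0)=1$ and $\mathcal G(s+\nu)=\Gamma(1+s)\mathcal G(s)$. Call $x_1,\dots,x_m\in\mathbb F$ *$d$-separated* if $|x_i-x_j|\ge d$ for $i\ne j$ and each disc $\mathbb D(x_j,d)$ lies in $S_N$.

**Theorem 1.** Fix $m$, $\tau_0<1$ and a compact set $\mathcal K\subset\{\operatorname{Re}a>-1\}$. There are $c,C_0>0$ with the following property. Let $N\ge2$, $|\tau|\le\tau_0$, $a_j\in\mathcal K$ and $A=\sum a_j$. If the $x_j$ are $d$-separated with $d\ge C_0\sqrt{\log N}$, then, uniformly,
$$\boxed{\ \mathbb E\prod_{j=1}^m|P(x_j)|^{\beta a_j}=\frac{\mathcal Z(N+A)}{\mathcal Z(N)}\prod_{j=1}^m\frac{e^{\beta a_jQ(x_j)/2}}{\mathcal G(a_j)}\prod_{i<j}|x_i-x_j|^{-\beta a_ia_j}\,\big(1+O(e^{-cd^2})\big).\ }\tag{1}$$

At macroscopic separation the error is $O(e^{-cN})$, so (1) gives the asymptotic expansion to all orders. The error is optimal up to the value of $c$. Indeed, take β = 2, τ = 0, $a_1=a_2=1$, $x_1=0$ and $x_2=d$. By [SS, Theorem 1.1], the last factor in (1) is then at most $1-e^{-d^2}$.

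The case β = 2 proves statement 3 for the joint moments in Gaussian potentials. For statements 1 and 2, take β = 1, $m=1$ and $X'=\sqrt{(1-\tau^2)/N}\,X$. Locally uniformly in $|\mu|<1+\tau$ and $\operatorname{Re}a>-1$, formula (1) reads
$$\mathbb E|\det(X'-\mu)|^a=\frac{(1+\tau)^{a/2}\,e^{\frac{Na\mu^2}{2(1+\tau)}}}{(1-\tau^2)^{a(a+1)/4}}\Big[\Big(\frac2N\Big)^{\frac{Na}2}\prod_{j=1}^N\frac{\Gamma(\frac{j+a}2)}{\Gamma(\frac j2)}\Big]\big(1+O(e^{-cN})\big).$$
As in [SS, Theorem 4.8], the square bracket is asymptotic to
$$e^{-Na/2}\Big(\frac N2\Big)^{a(a-1)/4}\frac{(2\pi)^{a/2}G(\frac12)}{G(1+\frac a2)G(\frac{1+a}2)}.$$
This proves both conjectures.

The determinants and Pfaffians of [SS] also extend. For real exponents and matrix size $n$, put $Z_n=\mathcal Z(n)\,\mathbb E\prod_j|P(x_j)|^{\beta a_j}$. Let $\langle\cdot\rangle_n$ be expectation under the probability law tilted by this product, and set
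$$K_n(z,w)=\frac{Z_{n-\nu}}{Z_n}(\bar w-z)^{2-\beta}\big\langle P(z)\overline{P(w)}\big\rangle_{n-\nu}.$$
With $\Delta(z)=\prod_{r<s}(z_s-z_r)$, the following identities are known for general weights [AV, AKP]:
$$\Big\langle\prod_{r=1}^kP(z_r)\overline{P(w_r)}\Big\rangle_N=\frac{Z_{N+k}}{Z_N}\frac{\det[K_{N+k}(z_r,w_s)]}{\Delta(z)\overline{\Delta(w)}}\qquad(\beta=2),$$
$$\Big\langle\prod_{r=1}^{2k}P(z_r)\Big\rangle_N=\frac{Z_{N+2k}}{Z_N}\frac{\operatorname{Pf}[K_{N+2k}(z_r,\bar z_s)]}{\Delta(z)}\qquad(\beta=1,\ N\text{ even}).$$
For τ = 0 and all $a_j=0$ these are the formulas of [SS]. Theorem 1 evaluates $Z_n$ in general, and the next theorem evaluates the kernel. Define
$$e_a(t)=\sum_{n\ge0}\frac{t^n}{\Gamma(n+a+1)},\qquad k_a(\zeta,v)=(\bar v-\zeta)^{2-\beta}e_a(\zeta\bar v),$$
$$V_j(\zeta)=-\tfrac12Q(x_j)+(\tau x_j-\bar x_j)\zeta+\tfrac\tau2\zeta^2+\sum_{i\ne j}a_i\Big(\log|x_j-x_i|+\log\Big(1+\frac{\zeta}{x_j-x_i}\Big)\Big).$$

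**Theorem 2.** In the setting of Theorem 1 with real exponents, there is δ > 0 such that, for $|\zeta|,|v|\le\delta d$,
$$e^{V_i(\zeta)+\overline{V_j(v)}}K_N(x_i+\zeta,x_j+v)=\mathbf 1_{i=j}\,k_{a_j}(\zeta,v)+O(e^{-cd^2}).$$

**Scope.** We do not treat the source matrices and truncations of [SS], the non-Gaussian models and smooth test functions of [BDHK, CL], or non-real $x_j$ when β = 1.

**Method.** We localise the kernel by a $\bar\partial$-argument. This is standard for Bergman kernels [AHM], and we adapt it to the skew form of the real ensemble. The local kernels $k_a$ are those of the induced Ginibre ensembles [F, AKS]. Lagrange interpolation then yields the mean of $\log|P|$. This lets us transfer all exponents to the origin, where Ward identities remove τ.

## 2. An interpolation identity

The exponents are real until the last step of Section 6. Write $K=K_N$ and $\langle\cdot\rangle=\langle\cdot\rangle_N$. Put
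$$W(z)=e^{-Q(z)/2}\prod_j|z-x_j|^{a_j},\qquad\sigma(z)=\operatorname{sgn}(y)\,e^{2y^2}\operatorname{erfc}(\sqrt2|y|),\quad y=\operatorname{Im}z.$$
Note that $|\sigma|\le1$. A Gaussian integration gives
$$Z_n=\mathcal G(n)\,\mathbb E_{\tau=0}\Big[e^{\beta\tau\operatorname{Re}\operatorname{Tr}X^2/2}\prod_j|P(x_j)|^{\beta a_j}\Big].\tag2$$
The eigenvalue densities of Ginibre, Lehmann–Sommers and Edelman (see [BF]) therefore give, for symmetric $F$,
$$Z_n\langle F\rangle_n=\frac1{n!\,\pi^n}\int_{\mathbb C^n}F\,|\Delta(\lambda)|^2\prod W(\lambda_i)^2\qquad(\beta=2),$$
$$Z_n\langle F\rangle_n=(8\pi)^{-n/4}\sum_{l+2p=n}\frac{2^p}{l!\,p!}\int_{\mathbb R^l\times\mathbb H^p}F\,|\Delta(\lambda)|\prod W(t_i)\prod\sigma(z_i)W(z_i)^2\qquad(\beta=1).$$
Here ℍ is the upper half-plane and $\lambda=(t_1,\dots,t_l,z_1,\bar z_1,\dots,z_p,\bar z_p)$.

When τ = 0, $|\det X|^2$ is a product of independent gamma variables. Hence
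$$Z_n=\mathcal G(n+a)/\mathcal G(a)\qquad(\tau=0,\ m=1,\ x_1=0,\ a_1=a).\tag3$$

For β = 2, define $B(f,g)=\frac1\pi\int_{\mathbb C}f\bar g\,W^2$ and $\ell(f)=0$. For β = 1, define
$$B(f,g)=\frac1{\sqrt{8\pi}}\Big[\iint_{\mathbb R^2}\operatorname{sgn}(s-t)f(s)\overline{g(t)}\,W(s)W(t)\,ds\,dt-2i\int_{\mathbb C}\sigma f\bar g\,W^2\Big],\qquad\ell(f)=\int_{\mathbb R}fW.$$
In both cases $B(g,f)=(-1)^\beta\overline{B(f,g)}$ and $K(w,z)=(-1)^\beta\overline{K(z,w)}$.

Let $\mathcal Lf$ be the random polynomial of degree less than $N$ that agrees with $f$ at the eigenvalues. We use only functions $f$ for which $fW^2$ on ℂ, and also $fW$ on ℝ if β = 1, have finite absolute moments.

**Lemma 3.** If $\ell(f)=0$, then $\langle\mathcal Lf(w)\rangle=B(f,K(\cdot,w))$.

*Proof.* Let β = 2. The $N$ terms of Lagrange's formula have the same mean. If $z=\lambda_N$ and $\tilde P$ is the monic polynomial with the other roots, the last term is $f(z)\tilde P(w)/\tilde P(z)$. The factor $|\tilde P(z)|^2$ in $|\Delta|^2$ cancels the denominator, which gives the claim.

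Let β = 1, and put $I_n(f_1,\dots,f_n)=Z_n\langle\det[f_j(\lambda_i)]/\Delta(\lambda)\rangle_n$. Directly,
$$I_1=(8\pi)^{-1/4}\ell,\qquad I_2(f,g)=-B(f,g^*),\qquad g^*(z)=\overline{g(\bar z)}.$$
When $t_1<\dots<t_l$ we have $|\Delta|=i^p\Delta$. De Bruijn's integration formulas then show that $I_n=\operatorname{Pf}[I_2(f_j,f_k)]$, where for odd $n$ the matrix is bordered by a last column $I_1(f_j)$. This is Sinclair's computation [S], which uses only multilinearity and integrability of the $f_j$.

Put $g_j(z)=(z-w)z^j$. Then $\Delta(\lambda)\mathcal Lf(w)$ is the determinant of $f,g_0,\dots,g_{N-2}$ evaluated at the eigenvalues. To see this, check it on the basis $1,g_0,\dots,g_{N-2}$.

Expand the corresponding Pfaffian along its first row. Since $\ell(f)=0$, for either parity of $N$ we get $Z_N\langle\mathcal Lf(w)\rangle=I_2(f,U)$, where
$$U(z)=\sum_j(-1)^jg_j(z)\,I_{N-2}\big((g_k)_{k\ne j}\big)=Z_{N-2}\,(z-w)\langle P(z)P(w)\rangle_{N-2}.$$
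The last equality is the expansion of a Vandermonde determinant along the row of $z$. Finally, $-U^*=Z_NK(\cdot,w)$. ∎

## 3. Two estimates for polynomials

Constants depend only on $m,\tau_0,\mathcal K$. We write ε for any bound of the form $N^Ce^{-cd^2}$, with constants that may change from line to line. The constant $C_0$ is chosen last. Thus $d$ and $N$ are large, and each ε is at most $e^{-cd^2/2}$. Note that $d\le\sqrt N$.

Put $\kappa=3+m\max_{\mathcal K}|a|$ and
$$\|f\|=\sup_z|f(z)|\,e^{-Q(z)/2}(1+|z|)^\kappa.$$
Since the points are separated and $a_j>-1$,
$$|B(f,g)|\le N^C\|f\|\|g\|,\qquad|\ell(f)|\le N^C\|f\|.$$

We use the classical fact that the equilibrium measure of $Q$ is uniform on an ellipse (see [BF]). Precisely, with a suitable constant, the subharmonic function
$$\check Q(z)=\frac2\pi\int_{S_{N-1}}\log|z-w|\,d^2w+\text{const}$$
satisfies $\check Q\le Q$, with equality on $S_{N-1}$. It grows like $2(N-1)\log|z|$. By scaling, $Q-\check Q\ge c|z|^2$ for $|z|\ge C\sqrt N$, so
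$$(1+|z|)^{\kappa+1}e^{(\check Q-Q)/2}\le N^C.\tag4$$
For a polynomial $p$ of degree less than $N$, the maximum principle gives
$$|p|e^{-\check Q/2}\le\max_{\partial S_{N-1}}|p|e^{-Q/2}\quad\text{outside }S_{N-1}.\tag5$$
Since $Q(z+\zeta)-|\zeta|^2$ is harmonic in ζ, every $f$ holomorphic on $\mathbb D(z,1)$ satisfies
$$|f(z)|^2e^{-Q(z)}\le C\int_{\mathbb D(z,1)}|f|^2e^{-Q}.\tag6$$

**Lemma 4.** $\|K(\cdot,w)\|\le N^Ce^{Q(w)/2}(1+|w|)^{-\kappa}$.

*Proof.* Let $\deg p<N$. By (5), $M(p)=\sup|p|e^{-\check Q/2}$ is attained at a point of $S_{N-1}$. Apply (6) there. The points within a small fixed distance of $\mathbb R\cup\{x_1,\dots,x_m\}$ contribute at most $M(p)^2/2$. On the rest of the disc, $e^{-Q}\le N^C\,y\sigma W^2$. Hence
$$M(p)^2\le N^C\int|p|^2\,y\sigma W^2.$$

Consider the function $\frac{Z_{N-\nu}}{Z_N}\langle|P|^2\rangle_{N-\nu}W^2$. For β = 2 it is π times the mean eigenvalue density. For β = 1, its product with $\sqrt{2/\pi}\,y\sigma$ is the mean density of non-real eigenvalues. These densities have mass at most $N$, and $y\sigma$ is bounded. Therefore $\frac{Z_{N-\nu}}{Z_N}\langle M(P)^2\rangle_{N-\nu}\le N^C$. The definition of $K$ and (4) finish the proof. ∎

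**Lemma 5.** Let $x=x_j$ and $r=d/8$. Let $F$ be holomorphic on $\mathbb D(x,2r)$, with $|F|e^{-Q/2}\le\eta$ for $r\le|z-x|<2r$. Then some polynomial $p$ of degree less than $N$ satisfies $\|p-F\mathbf 1_{\mathbb D(x,r)}\|\le N^C\eta$.

*Proof.* Take a smooth cutoff ξ with bounded gradient, equal to 1 on $\mathbb D(x,r+3)$ and supported in $\mathbb D(x,r+4)\subset S_{N-1}$. Hörmander's theorem for subharmonic weights [H, Theorem 4.4.2] gives $u$ with $\bar\partial u=F\bar\partial\xi$ and
$$\int|u|^2e^{-\check Q}(1+|z|^2)^{-2}\le\int|F\bar\partial\xi|^2e^{-\check Q}\le N^C\eta^2.$$
The function $p=\xi F-u$ is entire. Convergence of the integral forces it to be a polynomial of degree less than $N$.

Apply (6) to $p-F$ when $|z-x|<r+1$, and to $p$ at the other points of $S_{N-1}$. This gives the bound on $S_{N-1}$. It extends to ℂ by (4) and (5). ∎

## 4. The local model

Let $B^a$ and $\ell^a$ denote $B$ and $\ell$ for the weight $W_a(\zeta)=|\zeta|^ae^{-|\zeta|^2/2}$. Put
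$$(f,g)_a=\frac1\pi\int f\bar g\,W_a^2,\qquad DF=\zeta F-F'-aF/\zeta.$$
Let $L(\zeta)=\frac12\log(-\zeta^2)$ off ℝ, with the principal branch. On ℝ let $L=\log|\zeta|$, the mean of the two boundary values.

**Lemma 6.** Let β = 1. Then $B^a(DF,g)=(F,g)_a$ in each of these cases:

* $a>-1$, $F$ and $g$ are polynomials, and $F(0)=0$;
* $a\ge0$, $F$ is entire of exponential type, and $g$ is a polynomial or $L$;
* $a\ge0$, $F=\zeta L$, and $g$ is a polynomial.

If in the second case we take $g=1/(\zeta-v)$ with $v\notin\mathbb R$, the right side gains the term $-i\sqrt{\pi/2}\,\sigma(v)F(v)W_a(v)^2$.

*Proof.* On ℝ we have $W_aDF=-(FW_a)'$. So the double integral in $B^a(DF,g)$ equals $2\int_{\mathbb R}F\bar gW_a^2$.

Off ℝ we have $\partial_y\sigma=4y\sigma-2\sqrt{2/\pi}$, and therefore
$$\partial_\zeta(\sigma F\bar gW_a^2)=\big(i\sqrt{2/\pi}\,F-\sigma DF\big)\bar gW_a^2.$$
Integrate over both half-planes. The hypotheses exclude a boundary contribution at 0. The boundary values of σ are ±1, and at most one of $F,g$ jumps across ℝ. So the left side integrates to $i\int_{\mathbb R}F\bar gW_a^2$. Thus
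$$-2i\int\sigma\,DF\,\bar gW_a^2=\sqrt{8\pi}\,(F,g)_a-2\int_{\mathbb R}F\bar gW_a^2.$$
Adding the two parts proves the identity. The extra term comes from $\partial_\zeta\bar g=\pi\delta_v$. ∎

**Lemma 7.** For $a>-1$ and every polynomial $g$,
$$B^a(g,k_a(\cdot,v))=g(v),\qquad\ell^a(k_a(\cdot,v))=0.$$
If $a>0$, then also $B^a(1/\zeta,g)=0$.

*Proof.* For β = 2 use polar coordinates.

For β = 1, put $b_0=\zeta$ and $b_n=D\zeta^n=\zeta^{n+1}-(n+a)\zeta^{n-1}$ for $n\ge1$. Then $\ell^a(b_n)=0$ and
$$k_a(\cdot,v)=-\sum_{n\ge0}\frac{\bar v^nb_n}{\Gamma(n+a+1)}.$$
For the first claim it suffices to prove
$$B^a(b_n,g)=(\zeta^n,g)_a.\tag7$$
For $n\ge1$ this is Lemma 6. For $n=0$ it says $B^a(\zeta,g)=\Gamma(a+1)\overline{g(0)}$, which we check on the basis $1,\zeta,b_1,b_2,\dots$:

* $B^a(\zeta,1)=Z_2=\Gamma(a+1)$, by (3).
* $B^a(\zeta,\zeta)=0$, since $I_2$ is antisymmetric.
* $B^a(\zeta,b_l)=-\overline{B^a(b_l,\zeta)}=-\Gamma(a+2)\mathbf 1_{l=1}=\Gamma(a+1)b_l(0)$ for $l\ge1$.

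The last claim follows from $a/\zeta=b_0-D1$, (7) and Lemma 6. ∎

Now let $a\ge0$ and $u\in\mathbb F$. For β = 2, let $\mathcal C_u$ be the segment $[0,u]$. For β = 1, let it be the polygonal path through $0,\ ih,\ u+ih,\ u$, where $h=e^{-d^2}$. Define
$$H_a(v)=-B^a\Big(\frac1{\zeta-v},k_a(\cdot,v)\Big),\qquad\Psi_a(u)=\operatorname{Re}\int_{\mathcal C_u}H_a(v)\,dv,$$
$$\theta(a)=\frac{(\log\mathcal G)'(a)-(\log\mathcal G)'(0)}\beta.$$

**Lemma 8.** For $|u|\le d$ we have $\Psi_0(u)=|u|^2/2+O(\varepsilon)$. For fixed δ ∈ (0,1), $|u|=\delta d$ and bounded $a\ge0$,
$$\Psi_a(u)=\tfrac12|u|^2-a\log|u|+\theta(a)+O(\varepsilon).$$

*Proof.* Let ψ = Γ′/Γ. The identity $(\log G)'(1+s)=s\psi(1+s)-s+\text{const}$ and the duplication formula give
$$\theta(a)=\tfrac a2\big(\psi(a+1)-1\big)-\tfrac{2-\beta}4\Big(\psi\big(\tfrac{a+1}2\big)-\psi\big(\tfrac12\big)\Big).\tag8$$

*The case β = 2.* Let $Y$ be a gamma variable of shape $a$, with $Y=0$ if $a=0$. Then $t^ae^{-t}e_a(t)=\mathbb P(Y\le t)$. In polar coordinates, $H_a(v)$ equals
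$$\rho_a(v):=\frac1v\int_0^{|v|^2}\mathbb P(Y\le t)\,dt.$$
With $U=|u|^2$,
$$\int_0^u\rho_a\,dv=\tfrac12\,\mathbb E\big[U-Y-Y\log(U/Y);\ Y<U\big].$$
Dropping the restriction $Y<U$ costs $O(e^{-U/2})$ for $U\ge1$, and nothing if $a=0$. Now use $\mathbb EY=a$ and $\mathbb E[Y\log Y]=a\psi(a+1)$.

*The case β = 1.* We have $k_a(\zeta,v)=-D[e_a(\zeta\bar v)]-1/(\Gamma(a)\zeta)$. Lemma 6 gives
$$H_a(v)=\rho_a(v)-i\sqrt{\pi/2}\,\sigma(v)\,\mathbb P(Y\le|v|^2)+\frac1{\Gamma(a)}B^a\Big(\frac1{\zeta-v},\frac1\zeta\Big),$$
where the last term is absent if $a=0$.

Since $|\bar\partial\rho_a|\le1$, the integral of the first term differs from the one just computed by $O(dh)$. The second term is bounded and imaginary, so it contributes $O(h)$ to $\Psi_a$. This settles $a=0$.

Let $a>0$. Outside the thin rectangle bounded by $\mathcal C_u$ and $[0,u]$,
$$\int_{\mathcal C_u}\frac{dv}{\zeta-v}=L(\zeta)-L(\zeta-u).$$
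Inside the rectangle the two sides differ by a bounded constant, which costs $O(\varepsilon)$. On its real side they differ by an imaginary constant, which does not affect the real part of $B^a$. So, up to $O(\varepsilon)$, the third term contributes the real part of
$$J(a)-\frac{B^a(L(\cdot-u),1/\zeta)}{\Gamma(a)},\qquad J(a):=\frac{B^a(L,1/\zeta)}{\Gamma(a)}.\tag9$$

*The second term of (9) is $O(e^{-cu^2})$.* For $|\zeta|<|u|$,
$$L(\zeta-u)=\log|u|+\log(1-\zeta/u)\pm\tfrac{i\pi}2\operatorname{sgn}\operatorname{Im}\zeta.$$
The last summand pairs to zero with $1/\zeta$, by the symmetry ζ → −ζ. By Lemma 7, so does the Taylor polynomial $T$ of degree $n=\lfloor u^2/4\rfloor$ of the first two summands. Subtract both from $L(\zeta-u)$.

The remainder is at most $2^{-n}$ on $|\zeta|\le|u|/2$. Elsewhere $|T|\le Cu^2e^{|\zeta|^2/8}$, and the Gaussian weight gives the bound. The estimate is uniform as $a\downarrow0$, because $\Gamma(a)^{-1}\int_{\mathbb R}W_a(t)\,dt/|t|$ stays bounded.

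*Evaluation of $J$.* We have $D(\zeta L)=\zeta^2L-(a+1)L-1$ and $\zeta=D1+a/\zeta$. Lemma 6 therefore gives
$$B^a(\zeta^2L,\zeta)=(a+1)B^a(L,\zeta)-\Gamma(a+1)+\tfrac12\Gamma'(a+2),$$
$$B^a(L,\zeta)=aB^a(L,1/\zeta)-\tfrac12\Gamma'(a+1).$$
Since $B^{a+2}(L,1/\zeta)=B^a(\zeta^2L,\zeta)$, it follows that $J(a+2)=J(a)-\frac1{2(a+1)}$.

The integral $B^a(L,1/\zeta)$ is holomorphic in $\operatorname{Re}a>0$ and bounded on $1\le\operatorname{Re}a\le3$. Hence $J(a)+\frac14\psi(\frac{a+1}2)$ extends to an entire function of period 2 that is $O(e^{\pi|\operatorname{Im}a|/2})$. Its Laurent series in $e^{i\pi a}$ is therefore constant.

Moreover,
$$\int\operatorname{sgn}(s-t)L(s)W_a(s)\,ds=-2\int_0^tLW_a=O(|t|^{1/2}).$$
So $B^a(L,1/\zeta)$ stays bounded as $a\downarrow0$, and $J(0+)=0$. Thus $J(a)=-\frac14\big(\psi(\frac{a+1}2)-\psi(\frac12)\big)$, which is the second term of (8). ∎

## 5. Localisation

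Fix $j$, and write $x=x_j$, $a=a_j$, $V=V_j$. For $|\zeta|<d$ we have $W(x+\zeta)=W_a(\zeta)|e^{V(\zeta)}|$. If β = 1, then $V$ is real on the real axis. Define
$$\hat f(\zeta)=f(x+\zeta)\cdot\begin{cases}e^{V(\zeta)},&|\zeta|\le d/2,\\ W(x+\zeta)/W_a(\zeta),&|\zeta|>d/2.\end{cases}$$
Then $B(f,g)=B^a(\hat f,\hat g)$ and $\ell(f)=\ell^a(\hat f)$ exactly. We write $\|\hat f\|$ for $\|f\|$. On $|\zeta|\le d/2$, the quantities $|\hat f|e^{-|\zeta|^2/2}$ and $|f|e^{-Q/2}$ agree up to a factor $N^{\pm C}$.

Let χ be the indicator of $|\zeta|<r=d/8$. Lemma 5 with $F=e^{-V}$ gives a polynomial $q$ of degree less than $N$ with
$$\|\hat q-\chi\|\le\varepsilon.\tag{10}$$
In particular $\|q\|\le N^C$, and $|\ell(q)|\ge c$ if β = 1.

**Proposition 9.** Let $|v|\le r/10$ and $K_v=\overline{e^{V(v)}}K(\cdot,x+v)$. Then
$$\|\hat K_v-\chi k_a(\cdot,v)\|\le\varepsilon.$$
Moreover, $B(g,K_v)=\hat g(v)+O(\varepsilon\|g\|)$ for every polynomial $g$.

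*Proof.* Write $k=k_a(\cdot,v)$. From $|e_a(t)|\le C(1+|t|)e^{|t|}$ we get
$$|k|e^{-|\zeta|^2/2}\le N^Ce^{-|\zeta|^2/3}\quad(|\zeta|\ge r),\qquad\|\chi k\|\le N^Ce^{|v|^2/2}.\tag{11}$$
By Lemma 7, $\ell^a(\chi k)=O(\varepsilon)$. Lemma 5 gives a polynomial $p$ of degree less than $N$ with $\|\hat p-\chi k\|\le\varepsilon$. After subtracting an $O(\varepsilon)$ multiple of $q$, we may assume $\ell(p)=0$.

We claim that every polynomial $g$ satisfies
$$B(g,p)=\hat g(v)+O(\varepsilon\|g\|).\tag{12}$$
Normalise $\|g\|=1$ and put $R=4r=d/2$. The Taylor coefficients of $\hat g$ satisfy $|g_n|\le N^Ce^{s^2/2}s^{-n}$ for $0<s\le R$. Let $T=\sum_{n\le R^2}g_n\zeta^n$. Taking $s=\sqrt n$ for $n\le R^2$, and $s=R$ otherwise, gives
$$|T|e^{-|\zeta|^2/2}\le N^Ce^{-(|\zeta|-R)_+^2/2}\ \text{ on }\mathbb C,\qquad|\hat g-T|\le N^Ce^{-R^2/2}\ \text{ on }|\zeta|\le r.$$
Up to $O(\varepsilon)$, $B(g,p)$ equals $B^a(\hat g,\chi k)$, which is
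$$B^a(T,k)-B^a\big(T,(1-\chi)k\big)+B^a\big(\chi(\hat g-T),\chi k\big)+B^a\big((1-\chi)(\hat g-T),\chi k\big).$$

The first term is $T(v)=\hat g(v)+O(\varepsilon)$, by Lemma 7. The second and third are $O(\varepsilon)$ by the bounds above.

In the fourth term the supports are disjoint, so only the double integral for β = 1 remains. There $\operatorname{sgn}(s-t)=\operatorname{sgn}s$, so the integral factorises. One factor is at most $N^C$, and the other is $\overline{\ell^a(\chi k)}=O(\varepsilon)$. This proves (12).

By Lemma 3 and (12),
$$p(z)=B(p,K(\cdot,z))=(-1)^\beta\overline{B(K(\cdot,z),p)}=K_v(z)+O\big(\varepsilon\|K(\cdot,z)\|\big).$$
Lemma 4 now gives $\|p-K_v\|\le\varepsilon$, and both assertions follow. ∎

**Proof of Theorem 2.** Evaluate the first estimate of Proposition 9 at the point $x_i+\zeta$. The resulting error is $O(\varepsilon e^{|\zeta|^2/2})$. For $|\zeta|\le\delta d$ with δ small, this is again of the form ε. ∎

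We may decrease δ a finite number of times below, for the same reason.

**Proposition 10.** Suppose all $a_i\ge0$. Let φ be one of the following:

* $\phi=1/(\zeta-v_0)$, where $|v_0|\le\delta d$, and $v_0\notin\mathbb R$ if β = 1;
* $\phi=\zeta^{-1}$ or $\phi=\zeta^{-2}$, where $a\ge2$.

Put $\Lambda=1+|\log|\operatorname{Im}v_0||$ in the first case with β = 1, and Λ = 1 otherwise. Then $f(z)=q(z)\phi(z-x)$ satisfies
$$e^{V(v)}\langle\mathcal Lf(x+v)\rangle=B^a(\phi,k_a(\cdot,v))+O(\varepsilon\Lambda),\qquad|v|\le\delta d.$$

*Proof.* Regard φ as a function of $z=x+\zeta$. Direct integration gives, for arbitrary $g_1,g_2$,
$$|B(g_1\phi,g_2)|\le N^C\Lambda\|g_1\|\|g_2\|,\qquad|\ell(g_1\phi)|\le N^C\Lambda\|g_1\|.$$
Put $\alpha=\ell(f)/\ell(q)$ if β = 1, and α = 0 if β = 2. Lemma 3 applied to $f-\alpha q$ gives
$$e^{V(v)}\langle\mathcal Lf(x+v)\rangle=B(f,K_v)+\alpha\big(\hat q(v)-B(q,K_v)\big).$$
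The last term is $O(\varepsilon\Lambda)$ by Proposition 9. In the first term, replace $\hat K_v$ by $\chi k$, and then $\hat q$ by χ. This costs $O(\varepsilon\Lambda e^{|v|^2/2})$ and leaves $B^a(\chi\phi,\chi k)$. By (11), both cutoffs can be removed at the same cost. ∎

Take $v_0=v$ and $z_0=x+v$. Then
$$\mathcal Lf(w)=\frac{q(w)-q(z_0)P(w)/P(z_0)}{w-z_0},\qquad\mathcal Lf(z_0)=q'(z_0)-q(z_0)\frac{P'}P(z_0).$$
By (10) and Cauchy's estimate, $\hat q(v)=1+O(\varepsilon)$ and $\hat q'(v)=O(\varepsilon)$. Also $|H_a(v)|\le N^C\Lambda e^{|v|^2/2}$. So Proposition 10 gives
$$\Big\langle\frac{P'}P(x+v)\Big\rangle+V'(v)=H_a(v)+O(\varepsilon\Lambda).$$
Integrate along $\mathcal C_u$ and take real parts. Fubini's theorem applies because the mean eigenvalue densities are locally bounded. Moreover $\int_{\mathcal C_u}\Lambda\,|dv|\le N^C$. After decreasing δ, we obtain for $u\in\mathbb F$ with $|u|\le\delta d$,
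$$\langle\log|P(x+u)|\rangle+\operatorname{Re}V(u)=\langle\log|P(x)|\rangle+V(0)+\Psi_a(u)+O(\varepsilon).\tag{13}$$

## 6. Proof of Theorem 1

Define $\mathcal R_N(\mathbf a)$ by
$$Z_N=\mathcal R_N(\mathbf a)\,\mathcal Z(N+A)\prod_j\frac{e^{\beta a_jQ(x_j)/2}}{\mathcal G(a_j)}\prod_{i<j}|x_i-x_j|^{-\beta a_ia_j}.$$
We must show that $\mathcal R_N=1+O(\varepsilon)$. We may enlarge $m$ and $\mathcal K$, and divide $d$ by a constant, a bounded number of times.

### Step 1. Raising the exponents

The quantity $Z_{N-\nu}\langle|P(x_j)|^2\rangle_{N-\nu}$ is $Z_{N-\nu}$ with $a_j$ replaced by $a_j+\nu$. Use Theorem 2 with $i=j$ at $\zeta=v=0$. If β = 1, first differentiate in ζ, using Cauchy's estimate. This gives
$$\frac{Z_{N-\nu}(\mathbf a+\nu\mathbf e_j)}{Z_N(\mathbf a)}=\frac{e^{-2V_j(0)}}{\Gamma(a_j+1)}\big(1+O(\varepsilon)\big).$$
By the functional equation of $\mathcal G$, this says
$$\mathcal R_{N-\nu}(\mathbf a+\nu\mathbf e_j)=\mathcal R_N(\mathbf a)\big(1+O(\varepsilon)\big).$$
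After boundedly many such steps, we may assume that all $a_j\ge3$.

### Step 2. Transferring the exponents to the origin

Consider any nonnegative exponents. For $z\in\mathbb F$ put
$$\Phi(z)=\langle\log|P(z)|\rangle+\log W(z),\qquad\Phi_j=\langle\log|P(x_j)|\rangle+V_j(0)+\theta(a_j).$$
By (13) and Lemma 8,
$$\Phi(z)=\Phi_j+O(\varepsilon)\quad\text{whenever }|z-x_j|=\delta d.\tag{14}$$

Let $z$ lie in the convex hull of the $x_j$, at distance at least $\delta d$ from all of them. Add $z$ as a new point with exponent 0. The measure is unchanged, and the configuration is $\delta d$-separated because $S_N$ is convex. By (13) and Lemma 8 with $a=0$, Φ varies by $O(\varepsilon)$ within distance $\delta'd$ of $z$, for some fixed δ′ > 0.

Now follow the segment from $x_i$ to $x_j$. Outside the discs $\mathbb D(x_l,\delta d)$ this takes $O(\sqrt N)$ such steps. Where the segment crosses one of these discs, (14) compares the entry and exit values. Hence $\Phi_i=\Phi_j+O(\varepsilon)$.

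Direct differentiation gives
$$\partial_{a_j}\log\mathcal R_N=\beta\Phi_j+(\log\mathcal G)'(0)-(\log\mathcal Z)'(N+A).$$
So $\log\mathcal R_N$ is constant up to $O(\varepsilon)$ on the simplex $\{a_j\ge0,\ \sum a_j=A\}$.

We can therefore move the whole exponent $A$ to $x_1$ and discard the other points. If $|x_1|\ge d/4$, add the origin as a point and move $A$ there. Otherwise move it first to the point $d/2$, and then to the origin. These configurations are $d/4$-separated, since convexity and symmetry give $\mathbb D(0,d)\subset S_N$.

### Step 3. Removing τ

It remains to treat $m=1$, $x_1=0$ and $a\ge3$. Here we may take $d=c\sqrt N$ for all $|\tau|\le\tau_0$. Since $V=\tau\zeta^2/2$, the Taylor coefficients $q_0,q_1,q_2$ of $q$ equal $1,\,0,\,-\tau/2$ up to $O(\varepsilon)$. Put $t_n=\operatorname{Tr}X^{-n}$.

For $f=q/\zeta$,
$$\mathcal Lf(w)=\frac{q(w)-q_0P(w)/P(0)}w=(q_1+q_0t_1)+\Big(q_2-\frac{q_0}2(t_1^2-t_2)\Big)w+\cdots.$$
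By Lemma 7, $B^a(1/\zeta,k_a(\cdot,v))=0$. Proposition 10 and Cauchy's estimate give
$$\langle t_1\rangle=O(\varepsilon),\qquad\langle t_1^2-t_2\rangle=-\tau+O(\varepsilon).$$

For $f=q/\zeta^2$ we have $\mathcal Lf=(q-PT_1)/w^2$, where $T_1$ is the linear Taylor polynomial of $q/P$ at 0. Hence
$$\mathcal Lf(0)=q_2+q_1t_1+\frac{q_0}2(t_1^2+t_2).$$
The local term $B^a(\zeta^{-2},k_a(\cdot,0))$ vanishes for β = 2. For β = 1, by (7), it equals
$$\frac{B^{a-2}(\zeta^3,1)}{\Gamma(a+1)}=\frac{a\,\Gamma(a-1)}{\Gamma(a+1)}=\frac1{a-1}.$$
So $\langle t_1^2+t_2\rangle=\tau+\frac{2(2-\beta)}{a-1}+O(\varepsilon)$. Combining the two computations,
$$\langle at_2-t_1^2\rangle=a\tau+2-\beta+O(\varepsilon).\tag{15}$$

Now integrate by parts in the matrix entries, using Wirtinger derivatives if β = 2. For a matrix field $Y(X)$ this gives the Ward identity
$$\Big\langle\sum_{i,j}\frac{\partial Y_{ij}}{\partial X_{ij}}+\operatorname{Tr}Y(aX^{-1}-X^*+\tau X)\Big\rangle=0.$$
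Take $Y=X$, $X^*$ and $X^{-1}$. In each case $Y|\det X|^{\beta a}$ is $C^1$, because $a\ge3$. Also $\langle\operatorname{Tr}X^2\rangle$ is real, by the symmetry $X\to\bar X$. We get
$$\begin{aligned}\langle\operatorname{Tr}XX^*\rangle&=N^2+aN+\tau\langle\operatorname{Tr}X^2\rangle,\\ \langle\operatorname{Tr}X^2\rangle&=(2-\beta)N+a\langle\operatorname{Tr}X^*X^{-1}\rangle+\tau\langle\operatorname{Tr}XX^*\rangle,\\ \langle\operatorname{Tr}X^*X^{-1}\rangle&=\langle at_2-t_1^2\rangle+\tau N.\end{aligned}$$
Together with (15), these yield
$$(1-\tau^2)\langle\operatorname{Tr}X^2\rangle=(2-\beta)(N+a)+\tau(N+a)^2+O(\varepsilon).$$
By (2),
$$\partial_\tau\log Z_N=\tfrac\beta2\langle\operatorname{Tr}X^2\rangle=\partial_\tau\log\mathcal Z(N+a)+O(\varepsilon).$$
Thus $\partial_\tau\log\mathcal R_N=O(\varepsilon)$. At τ = 0 we have $\mathcal R_N=1$, by (3). This proves the theorem for real exponents.

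### Step 4. Complex exponents

Choose a closed rectangle in $\{\operatorname{Re}a>-1\}$, symmetric about ℝ, whose interior contains $\mathcal K$. The function $\mathcal R_N$ is holomorphic when all $a_j$ lie in this rectangle.

The modulus of the left side of (1) is at most its value at $\operatorname{Re}\mathbf a$. The modulus of the main term is at least $N^{-C}$ times its value at $\operatorname{Re}\mathbf a$. Indeed, $1\le|x_i-x_j|\le C\sqrt N$, and $\log\mathcal Z$ is real on the positive axis with second derivative $O(\log N)$ near $N$.

The real case therefore gives $|\mathcal R_N-1|\le N^C$ throughout, and $|\mathcal R_N-1|\le\varepsilon$ for real $\mathbf a$. Apply the two-constants theorem in the upper and lower halves of the rectangle, one variable at a time. Seen from $\mathcal K$, the real side has harmonic measure at least some ω > 0. Hence, on $\mathcal K^m$,
$$|\mathcal R_N-1|\le N^C\varepsilon^{\omega^m}.$$
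For $C_0$ large this is $O(e^{-cd^2})$. ∎
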